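\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Cusim}{\mathrm{Cu}^\sim}
\newcommand{\cl}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{The augmented Cuntz semigroup as a set of rank one Cuntz classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Robert and Santiago that the augmented Cuntz semigroup $\Cusim$ takes values in Cu-semigroups and is stable, continuous, and split exact. The proof identifies $\Cusim(A)$ with the set of rank one elements in the ordinary Cuntz semigroup of the unitization of $A\otimes\K$. Split exactness requires the unitization of the quotient to be stably finite. This hypothesis is left out of one clause of the original statement, and we show that it cannot be weakened.
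\end{abstract}

\maketitle

\section{Introduction}

The Cuntz semigroup of a non-unital C*-algebra may miss most of its $K_0$-group. For this reason, Robert's classification of inductive limits of one-dimensional noncommutative CW complexes \cite{R} uses a different invariant, made of formal differences of Cuntz classes over the unitization. Its basic properties were established in \cite{R} for stable rank one. Robert and Santiago \cite{RS} then adjusted the order relation and obtained a functor $\Cusim$, the augmented Cuntz semigroup, that behaves well on all C*-algebras.

Their proof, which is the only one we know of, rebuilds the theory of the Cuntz semigroup for formal differences. Suprema are produced by a recursive diagonal construction based on the axiom O5. The other axioms and continuity are verified for an auxiliary functor $S\mapsto S_{\mathrm{cc}}$, and then again for $\Cusim$. Stability comes last, from the unital case, split exactness, and a diagram chase.

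Here we show that after stabilization no formal differences are needed. There is a natural order isomorphism
\begin{equation}\label{picture}
\Cusim(A)\cong\{s\in\Cu((A\otimes\K)^\sim): s\text{ has rank one}\}.
\end{equation}
Suprema, compact containment, and inductive limits are therefore inherited from the ordinary Cuntz semigroup, and the functor $S\mapsto S_{\mathrm{cc}}$ is not used. The proof of \eqref{picture} consists of one comparison lemma and one Schur complement. It gives stability along the way, and the same lemma gives the order embedding in split exactness. Without using any result of \cite{RS}, we obtain the following:
\begin{enumerate}
\item $\Cusim$ is stable (Theorem \ref{stable});
\item $\Cusim$ sends C*-algebras to Cu-semigroups and homomorphisms to Cu-morphisms (Theorem \ref{axioms});
\item $\Cusim$ commutes with arbitrary inductive limits (Theorem \ref{continuous});
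\item $\Cusim$ is half exact and split exact on extensions whose quotient has a stably finite unitization (Theorem \ref{exact}).
\end{enumerate}

There is one difference from the statements in \cite{RS}, for which we refer throughout to the arXiv version. Theorem 5.3 of that paper assumes stable finiteness for exactness in the middle, but asserts the order embedding for every split extension. In that generality the assertion is false. Proposition \ref{sharp} gives a counterexample for \emph{every} quotient excluded in (4).

Several ideas below are borrowed. The isomorphism \eqref{picture} is modelled on the description of $K_0(A)$ by pairs of projections whose difference lies in $A\otimes\K$, as in \cite{C}. The proof of \cite[Theorem 5.3 (ii)]{RS} already corrects an element by its image under a splitting, cuts with an approximate unit, and applies \cite[Lemma 4.3.2]{BRTTW}. Lemmas \ref{isometry} and \ref{comparison} are a short form of that technique. Exactness in the middle is proved, as in \cite{RS}, along the lines of the argument for $K_0$. The closest precedent for our cancellation result, Theorem \ref{cancel}, is \cite[Theorem 4.9 and Corollary 4.10]{RS}, where all but $m$ copies of the unit are cancelled when the stable rank is at most $m$.

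Section \ref{prelims} lists the standard facts that we use. Section \ref{fibres} studies the Cuntz classes of a fixed rank. Section \ref{augmented} contains the definition of $\Cusim$ and the proofs of \eqref{picture}, (1), and (2). Section \ref{properties} contains the proofs of (3) and (4), and the counterexamples.

\section{Preliminaries}\label{prelims}

We write $\K$ for the compact operators on $\ell^2$, $(\delta_i)_{i\geq1}$ for the standard basis of $\ell^2$, and $1_n\in\K$ for the projection onto the span of $\delta_1,\dots,\delta_n$. The forced unitization of $A$ is $\tilde A$ or $A^\sim$. Tensor products are minimal. No separability is assumed.

\subsection{The Cuntz semigroup}
For positive elements of a C*-algebra $E$, the notation $a\precsim b$ means that $a$ is a limit of elements $y^*by$ with $y\in E$. Allowing $y$ to be a multiplier gives the same relation. The associated equivalence relation is denoted by $\sim$. The classes $[a]$ of the positive elements of $A\otimes\K$, added by orthogonal sum, form the ordered monoid $\Cu(A)$.

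We use the following elementary facts without comment: $x^*x\sim xx^*$; $a\precsim b$ if $a\in\overline{bEb}$; $[a+b]\leq[a]+[b]$; $a\sim\min(ta,1)$ for $t>0$; and $[a]=\sup_{\epsilon>0}[(a-\epsilon)_+]$. We also use \cite[Lemma 2.2]{KR} in the form
\begin{equation}\label{KR}
\|a-y^*by\|<\epsilon\quad\Longrightarrow\quad (a-\epsilon)_+=z^*bz\ \text{ for some }z\in E.
\end{equation}

\subsection{Cu-semigroups}
In an ordered set, $x\ll y$ means that every increasing sequence with supremum at least $y$ has a term that is at least $x$. Following \cite{RS}, a Cu-semigroup is an ordered commutative monoid, not necessarily positively ordered, with these properties:
\begin{description}
\item[O0] $0\ll0$.
\item[O1] Increasing sequences have suprema.
\item[O2] Each element is the supremum of a $\ll$-increasing sequence.
\item[O3] Suprema of increasing sequences are additive.
\item[O4] The relation $\ll$ is additive.
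\end{description}
A Cu-morphism is a monoid homomorphism preserving $\leq$, $\ll$, and suprema of increasing sequences. By \cite[Theorem 1]{CEI}, $\Cu(A)$ is a Cu-semigroup and homomorphisms induce Cu-morphisms. By \cite[Proposition 4.6]{APT}, $\Cu(A)$ also satisfies:
\begin{description}
\item[O5] If $s+w\leq r$, $s'\ll s$, and $w'\ll w$, then $s'+t\leq r\leq s+t$ for some $t$ with $w'\ll t$.
\end{description}
We need O5 only to match notation with \cite{RS} and for the supplementary Proposition \ref{extra}.

Let $(T_i,\alpha_{i,j})$ be a directed system of Cu-semigroups, with compatible Cu-morphisms $\alpha_i\colon T_i\to T$. Consider the conditions:
\begin{description}
\item[L1] If $s'\ll s$ in $T$, then $s'\leq\alpha_i(t)\leq s$ for some $i$ and some $t\in T_i$.
\item[L2] If $s',s,t\in T_i$, $s'\ll s$, and $\alpha_i(s)\leq\alpha_i(t)$, then $\alpha_{i,j}(s')\leq\alpha_{i,j}(t)$ for some $j\geq i$.
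\end{description}
They hold for $T_i=\Cu(A_i)$ and $T=\Cu(\varinjlim A_i)$, by \cite[Corollary 3.2.9]{APT} and \cite[Lemma 3.8]{TV}.

The usual proof that L1 and L2 imply $T=\varinjlim T_i$ does not need the order to be positive. Indeed, let $\beta_i\colon T_i\to U$ be compatible Cu-morphisms. By L2 and O2, the rule $\beta(\alpha_i(t))=\beta_i(t)$ defines an additive map on $T'=\bigcup_i\alpha_i(T_i)$ that preserves $\leq$ and $\ll$. By L1 and O2, each $s\in T$ is the supremum of a $\ll$-increasing sequence $(s_n)$ in $T'$, and any two such sequences are intertwined. Thus $s\mapsto\sup_n\beta(s_n)$ is well defined, and it is the unique Cu-morphism extending $\beta$.

\section{The ordered sets $S_n(A)$}\label{fibres}

The \emph{rank} of $[a]\in\Cu(\tilde A)$ is the rank of the scalar part of $a$, that is, of its image under $\tilde A\otimes\K\to\K$. This is a Cu-morphism into $\{0,1,\dots,\infty\}$. For $0\leq n<\infty$, let $S_n(A)\subseteq\Cu(\tilde A)$ be the ordered set of elements of rank $n$. For a homomorphism $\phi$, the map $\Cu(\tilde\phi)$ preserves rank, so $S_n$ is a functor.

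\begin{lemma}\label{fibre}
\begin{enumerate}[(i)]
\item $S_n(A)$ satisfies O1 and O2. Its suprema of increasing sequences and its relation $\ll$ are those of $\Cu(\tilde A)$.
\item Each element of $S_n(A)$ is the class of a positive element of $1_n+A\otimes\K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An increasing sequence in $\Cu(\tilde A)$ has its supremum in $S_n(A)$ if and only if it is eventually in $S_n(A)$. This gives O1 and the claim about suprema. It also shows that each $s\in S_n(A)$ is the supremum of a sequence in $S_n(A)$ that is $\ll$-increasing in $\Cu(\tilde A)$. In either ordered set, $s'\ll s$ holds exactly when $s'$ lies below a term of this sequence.

(ii) If $[a]$ has rank $n$ and $t$ is large, the scalar part of $\min(ta,1)$ is a projection of rank $n$. Conjugate by a unitary on $\ell^2$ that carries this projection to $1_n$.
\end{proof}

The next lemma is a relative version of the familiar fact that conjugation by a multiplier isometry of a stable C*-algebra is approximately inner.

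\begin{lemma}\label{isometry}
Let $J$ be an ideal of a unital C*-algebra $M$, and let $p\in M$ be a projection such that $pJp$ and $(1-p)J(1-p)$ are stable. Let $v\in M$ be an isometry commuting with $p$, and let $h\in J$. Then $p+vhv^*$ is a limit of elements $u(p+h)u^*$ with $u\in1+J$ unitary.
\end{lemma}

\begin{proof}
The elements of $J$ that commute with $p$ form the stable algebra $D=pJp+(1-p)J(1-p)$. Each element of a stable algebra $D$ is a limit of invertibles of $D+\C1$ \cite[Lemma 4.3.2]{BRTTW}. (The reason is that products
$\left(\begin{smallmatrix}0&x\\0&0\end{smallmatrix}\right)\left(\begin{smallmatrix}0&0\\y&0\end{smallmatrix}\right)$
of two nilpotents are dense in $D$.)

Let $\epsilon>0$. Since $D$ contains an approximate unit of $J$, there is $e\in D_+$ with $\|ehe-h\|<\epsilon$. Choose invertibles $z_k\in D+\C1$ converging to $ve\in D$. The unitaries $u_k=z_k|z_k|^{-1}$ commute with $p$. Since $|z_k|\to|ve|=e$, we have $u_ke\to ve$. Hence
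\[
\|u_k(p+h)u_k^*-(p+vhv^*)\|<2\epsilon
\]
for large $k$. Multiplying $u_k$ by a scalar of modulus one places it in $1+J$.
\end{proof}

Recall that a projection is finite if it is not Murray--von Neumann equivalent to a strictly smaller one.

\begin{lemma}\label{comparison}
Let $\rho\colon E\to E$ be a homomorphism of C*-algebras with $\rho^2=\rho$, and let $J=\ker\rho$. Let $p$ be a finite projection of $\rho(E)$ such that $pJp$ and $(1-p)J(1-p)$ are stable. For positive $a,b\in p+J$, we have $a\precsim b$ in $E$ if and only if
\begin{equation}\label{intrinsic}
a\in\overline{\{x^*bx: x\in1+J\}}.
\end{equation}
\end{lemma}

\begin{proof}
Only the forward implication needs proof. Let $0<\epsilon<1$ and put $a_\epsilon=(1-\epsilon)^{-1}(a-\epsilon)_+$, so that $\rho(a_\epsilon)=p$. By \eqref{KR}, $a_\epsilon=y^*by$ for some $y\in E$. The element $w=p\rho(y)$ satisfies $w^*w=p$ and $ww^*\leq p$, so $ww^*=p$ by finiteness. Thus $u=w+1-p$ is a unitary of $\tilde E$ commuting with $p$.

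The element $b^{1/2}(y-u)$ lies in $J$, since $\rho$ sends it to $p\rho(y)-pu=0$. Take an approximate unit $(e_\lambda)$ of $J$ and set $x_\lambda=1+u^*(y-u)e_\lambda\in1+J$. Then
\[
b^{1/2}ux_\lambda=b^{1/2}u+b^{1/2}(y-u)e_\lambda\to b^{1/2}y,
\]
and so $x_\lambda^*(u^*bu)x_\lambda\to a_\epsilon$. By Lemma \ref{isometry}, $u^*bu=p+u^*(b-p)u$ belongs to the closed set in \eqref{intrinsic}. Since $1+J$ is closed under products, $a_\epsilon$ belongs to it too. Let $\epsilon\to0$.
\end{proof}

The point is that \eqref{intrinsic} does not mention $E$. To exploit this, fix a C*-algebra $A$ and put
\[
B=A\otimes\K,\qquad H=\ell^2\otimes\ell^2,\qquad J=B\otimes\K=A\otimes\K(H),\qquad P_n=1\otimes1_n\in\mathcal B(H).
\]
We view $\tilde B\otimes\K$ and $\mathcal B(H)$ as subalgebras of $M=\tilde A\otimes\mathcal B(H)$, in which $J$ is an ideal. By Lemma \ref{fibre} (ii), $S_n(B)$ consists of the classes of the positive elements of $P_n+J$. For $n\geq1$, both $P_nH$ and $(1-P_n)H$ are infinite dimensional. So the corresponding corners of $J$ are stable, and the projections $P_1,P_2,\dots$ are all unitarily equivalent in $\mathcal B(H)$.

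\begin{theorem}\label{cancel}
Let $m\geq n\geq1$. Then $s\mapsto s+(m-n)[1]$ is an order isomorphism from $S_n(B)$ onto $S_m(B)$. For every isometry $v\in\mathcal B(H)$ with $vP_n=P_mv$, it is given by
\begin{equation}\label{transport}
[P_n+h]\mapsto[P_m+vhv^*]\qquad(h\in J,\ P_n+h\geq0).
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{comparison} to $E=\tilde B\otimes\K$, with $\rho$ the scalar part. Since projections in $\rho(E)\cong\K$ are finite, the orders of $S_n(B)$ and $S_m(B)$ are both described by \eqref{intrinsic}. Fix a unitary $w\in\mathcal B(H)$ with $wP_n=P_mw$. Conjugation by $w$ is an automorphism of $M$ that maps $J$ onto $J$. Hence \eqref{transport} is an order isomorphism when $v=w$.

For any other $v$, the isometry $vw^*$ commutes with $P_m$. By Lemma \ref{isometry}, $P_m+vhv^*$ is positive and Cuntz equivalent to $P_m+whw^*$. So \eqref{transport} does not depend on $v$.

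Finally, take $v=1\otimes\sigma^{m-n}$, where $\sigma$ is the unilateral shift. Then $P_m+vhv^*$ is the orthogonal sum of $P_{m-n}$ and a shifted copy of $P_n+h$. Its class is $[P_n+h]+(m-n)[1]$.
\end{proof}

\section{The augmented Cuntz semigroup}\label{augmented}

\subsection{Definition}
For $s\in S_n(A)$ and $t\in S_m(A)$, write $s\preceq t$ if for each $s'\ll s$ in $\Cu(\tilde A)$ there is $k\geq0$ with
\begin{equation}\label{defn}
s'+(m+k)[1]\leq t+(n+k)[1].
\end{equation}
Interpolating $s'\ll s''\ll s$ shows that we may equally require $\ll$ in \eqref{defn}, and hence may replace $t$ there by some $t'\ll t$. It follows that $\preceq$ is a preorder on $\bigcup_nS_n(A)$, and it is compatible with addition. The associated ordered monoid is $\Cusim(A)$. We write $\cl s$ for the class of $s$, and note that $\cl{s+[1]}=\cl s$. A homomorphism $\phi$ induces the map of ordered monoids $\Cusim(\phi)\cl s=\cl{\Cu(\tilde\phi)(s)}$, because anything way below $\Cu(\tilde\phi)(s)$ is below $\Cu(\tilde\phi)(s')$ for some $s'\ll s$.

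This is the functor of \cite{RS}, where $\cl s$ is written $\overline s-n\overline{[1]}$. There, any $g$ with $g\ll g$ is allowed in place of $k[1]$. This changes nothing: such a $g$ is below some $k[1]$, and then $g+g'=k[1]$ for some $g'$ by O5.

We keep the notation $B,H,J,P_n,M$ from Section \ref{fibres}.

\begin{proposition}\label{nodifferences}
For $n\geq1$, the map $s\mapsto\cl s$ is an order isomorphism from $S_n(B)$ onto $\Cusim(B)$.
\end{proposition}

\begin{proof}
The map clearly preserves order. If $t\in S_m(B)$, Theorem \ref{cancel} gives $s\in S_n(B)$ with $s+m[1]=t+n[1]$, and so $\cl s=\cl t$. Now let $s,t\in S_n(B)$ satisfy $\cl s\leq\cl t$. If $s'\ll s$ in $S_n(B)$, then \eqref{defn} and Theorem \ref{cancel} give $s'\leq t$. Hence $s\leq t$ by Lemma \ref{fibre} (i).
\end{proof}

\subsection{Stability}

\begin{theorem}\label{stable}
The corner embedding $\kappa\colon A\to A\otimes\K$ induces an isomorphism of ordered monoids $\Cusim(A)\to\Cusim(A\otimes\K)$.
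\end{theorem}

\begin{proof}
Write $\kappa$ also for $\tilde\kappa\otimes\mathrm{id}\colon\tilde A\otimes\K\to\tilde B\otimes\K$. It sends $1_n$ to $P_n$, and it maps $A\otimes\K$ onto the corner $A\otimes\K(H_1)$ of $J$, where $H_1=\delta_1\otimes\ell^2$.

\emph{Order embedding.} Any two elements of $\Cusim(A)$ have the form $\cl{[a]}$ and $\cl{[b]}$, with $a,b\in1_n+A\otimes\K$ for a common $n\geq1$. Suppose that $\cl{[\kappa(a)]}\leq\cl{[\kappa(b)]}$, and let $0<\epsilon<1$. By Proposition \ref{nodifferences}, $\|\kappa(a)-y^*\kappa(b)y\|<\epsilon$ for some $y\in\tilde B\otimes\K$. We may take $y$ in $(\C1+M_N(A))\otimes\K$ for some $N\geq 1$. Multiplication by $1_N\otimes1$ is a homomorphism from this algebra to $M_N(\tilde A)\otimes\K$. It sends $\kappa(a)$ to $a\oplus1_n\oplus\dots\oplus1_n$, and similarly for $b$. So \eqref{KR} gives
\[
[(a-\epsilon)_+]+(N-1)n[1]\leq[b]+(N-1)n[1]\quad\text{in }\Cu(\tilde A).
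\]
As $\epsilon$ is arbitrary, $\cl{[a]}\leq\cl{[b]}$.

\emph{Surjectivity.} By Proposition \ref{nodifferences}, each element of $\Cusim(B)$ is $\cl{[a]}$ for some positive $a=P_1+h$ with $h\in J$. Choose $N\geq1$ so large that the projection $r=(1-1_N)\otimes1_1\leq P_1$ satisfies $\|rhr\|<1$. With respect to $1=r+(1-r)$, write
$a=\left(\begin{smallmatrix}c&d\\d^*&f\end{smallmatrix}\right)$.
Then $d\in J$, and $c\in r+J$ is invertible in $rMr$. We have
\[
x^*ax=\begin{pmatrix}r&0\\0&f-d^*c^{-1}d\end{pmatrix},\qquad\text{where}\quad
x=\begin{pmatrix}c^{-1/2}&-c^{-1}d\\0&1-r\end{pmatrix}.
\]
Since $x$ is an invertible element of $1+J$, we have $x^*ax\in P_1+J$ and $x^*ax\sim a$. We may therefore assume that $h\in(1-r)J(1-r)$.

The spaces $(P_1-r)H$ and $P_NH_1$ both have dimension $N$. So there is an isometry $v\in\mathcal B(H)$ that maps
\[
(P_1-r)H\text{ onto }P_NH_1,\qquad(1-P_1)H\text{ onto }(1-P_N)H_1,\qquad rH\text{ onto }P_N(H_1^\perp).
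\]
Then $vP_1=P_Nv$ and $v(1-r)H=H_1$, so $vhv^*=\kappa(g)$ for some $g\in A\otimes\K$. By Theorem \ref{cancel}, $P_N+\kappa(g)$ is positive and has class $[a]+(N-1)[1]$. Its compression to $H_1$ is $1_N+g$, which is thus positive as well. Hence $\Cusim(\kappa)\cl{[1_N+g]}=\cl{[a]}$.
\end{proof}

Setting $\theta_n(s)=\Cusim(\kappa)^{-1}\cl s$, we obtain \eqref{picture} in the following form.

\begin{corollary}\label{theta}
For $n\geq1$ there are order isomorphisms $\theta_n\colon S_n(A\otimes\K)\to\Cusim(A)$, natural in $A$, such that $\theta_n(n[1])=0$ and $\theta_n(s)+\theta_m(t)=\theta_{n+m}(s+t)$.
\end{corollary}

\subsection{The axioms}

\begin{theorem}\label{axioms}
For every C*-algebra $A$, $\Cusim(A)$ is a Cu-semigroup. For every homomorphism $\phi$, $\Cusim(\phi)$ is a Cu-morphism.
\end{theorem}

\begin{proof}
By Corollary \ref{theta} and Lemma \ref{fibre} (i), $\Cusim(A)$ satisfies O1 and O2, and each $\theta_n$ identifies its suprema and its relation $\ll$ with those of $\Cu(\tilde B)$. So O0 follows from $[1]\ll[1]$. Axioms O3 and O4 pass from $\Cu(\tilde B)$ to $\Cusim(A)$ through the formula $\theta_1(s)+\theta_1(t)=\theta_2(s+t)$. Finally, $\theta_1$ identifies $\Cusim(\phi)$ with a restriction of the Cu-morphism $\Cu((\phi\otimes\mathrm{id}_\K)^\sim)$.
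\end{proof}

Theorem 4.4 of \cite{RS} records two further properties. We include them for completeness.

\begin{proposition}\label{extra}
Let $x\in\Cusim(A)$.
\begin{enumerate}[(i)]
\item There is $z\geq0$ with $x+z\geq0$.
\item If $x'\ll x$, there is $z$ with $x'+z\leq0\leq x+z$. Given also $y'\ll y$ with $x+y\leq0$, we can arrange that $y'\leq z$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Write $x=\cl{[1_n+h]}$ with $h\in A\otimes\K$. Since $1_n\leq(1_n+h)+|h|$, we can take $z=\cl{[\,|h|\,]}$.

(ii) Write $x'=\theta_1(s')$ and $x=\theta_1(s)$, and choose $s'\ll s''\ll s$. Then $s''\leq N[1]$ for some $N\geq2$. By O5 in $\Cu(\tilde B)$, there is $t$ with $s'+t\leq N[1]\leq s''+t$. Its rank must be $N-1$, and we take $z=\theta_{N-1}(t)$. If $y'=\theta_1(w')$ and $y=\theta_1(w)$ are given, then $s''+w\leq s+w\leq2[1]$. So we may take $N=2$, and O5 provides $t$ with $w'\ll t$ as well.
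\end{proof}

\section{Properties of the functor $\Cusim$}\label{properties}

\subsection{Continuity}

\begin{theorem}\label{continuous}
If $A=\varinjlim A_i$, then $\Cusim(A)=\varinjlim\Cusim(A_i)$ as Cu-semigroups.
\end{theorem}

\begin{proof}
We have $(A\otimes\K)^\sim=\varinjlim(A_i\otimes\K)^\sim$, so L1 and L2 hold for the Cuntz semigroups of these algebras. All the maps involved preserve rank, and an element lying between two elements of rank one has rank one. By Lemma \ref{fibre} (i), L1 and L2 therefore hold for the ordered sets $S_1(A_i\otimes\K)$ and $S_1(A\otimes\K)$. Now apply $\theta_1$.
\end{proof}

\subsection{Split exactness}
A unital C*-algebra is stably finite if the unit of each matrix algebra over it is finite.

\begin{theorem}\label{exact}
Let $0\to I\xrightarrow{\iota}A\xrightarrow{\pi}Q\to0$ be an exact sequence of C*-algebras.
\begin{enumerate}[(i)]
\item If $\tilde Q$ is stably finite, then the image of $\Cusim(\iota)$ is the kernel of $\Cusim(\pi)$.
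\item If the sequence splits, then $\Cusim(\pi)$ is surjective. If in addition $\tilde Q$ is stably finite, then $\Cusim(\iota)$ is an order embedding.
\end{enumerate}
\end{theorem}

\begin{proof}
Functoriality gives the surjectivity in (ii). Since $\Cusim(0)=0$, it also gives $\Cusim(\pi)\Cusim(\iota)=0$. For the rest, assume that $\tilde Q$ is stably finite, and use $\theta_1$ to replace $\Cusim(\,\cdot\,)$ by $S_1(\,\cdot\otimes\K)$.

For $D=I,A,Q$, put $E_D=(D\otimes\K)^\sim\otimes\K$ and $J_D=D\otimes\K\otimes\K$. We keep the same letters for the induced homomorphisms, so $\pi\colon E_A\to E_Q$ is onto with kernel $J_I$. The projection $p=P_1$ is finite in $E_Q$. Indeed, $pE_Qp\cong(Q\otimes\K)^\sim$ is the inductive limit of the algebras $\C1+M_N(Q)$, which are finite because they embed unitally in $M_N(\tilde Q)$.

(i) Let $a\in(E_A)_+$ be such that $b=\pi(a)$ is Cuntz equivalent to $p$. We must show that $[a]$ comes from $S_1(I\otimes\K)$. By \eqref{KR}, $p=y^*by$ for some $y\in E_Q$. Put $w=y^*b^{1/2}$ and $q=w^*w$. Then $ww^*=p$, so $q$ is a finite projection, and $q\leq\|y\|^2b$.

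We claim that $b=qbq$. This is the spectral gap phenomenon of \cite{BC}, and here is a direct proof. Let $c=(1-q)b(1-q)$. Then $q+c\in\overline{bE_Qb}$, so $q+c\precsim b\sim q$. For $0<\epsilon<1$, \eqref{KR} gives $t\in qE_Q$ with
\[
t^*t=q+(1-\epsilon)^{-1}(c-\epsilon)_+.
\]
Now $tq$ is an isometry of $qE_Qq$, so $tqt^*=q$ by finiteness. Hence $t=qt=tqt^*t=tq$, which forces $(c-\epsilon)_+=0$. Thus $c=0$, proving the claim.

After replacing $a$ by $\min(\|y\|^2a,1)$, we therefore have $\pi(a)=q$. Lift $w$ to a contraction $z\in E_A$, and let $V$ be the column with entries $z$ and $(1-z^*z)^{1/2}$. Since $V^*V=1$, the element $VaV^*\in M_2(E_A)$ has class $[a]$. Its image under $\pi$ is $p\oplus0$. So it lies in $(p\oplus0)+M_2(J_I)$, and it defines the required element of $S_1(I\otimes\K)$.

(ii) Let $\lambda$ be a splitting. Then $\rho=\lambda\pi$ is an idempotent endomorphism of $E_A$ with kernel $J_I$, and $p$ is finite in $\rho(E_A)\cong E_Q$. Let $a,b\in p+J_I$ be positive, with $a\precsim b$ in $E_A$. By Lemma \ref{comparison}, $a$ is a limit of elements $x^*bx$ with $x\in1+J_I$. Hence $a\precsim b$ in $E_I$.
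\end{proof}

The proof of \cite[Theorem 5.3 (ii)]{RS} uses finiteness tacitly, at the point where the equality $u_1^*1_nu_1=1_n$ is deduced from an inequality. The following proposition shows that no weaker condition on $Q$ suffices. It applies, for instance, to the Cuntz algebra $\mathcal O_2$ and to the Toeplitz algebra.

\begin{proposition}\label{sharp}
Suppose that $\tilde Q$ is not stably finite. Then there is a split exact sequence $0\to I\xrightarrow{\iota}A\to Q\to0$ for which $\Cusim(\iota)$ is not injective.
\end{proposition}

\begin{proof}
Represent $Q$ faithfully and with infinite multiplicity on a Hilbert space $L$, so that $Q\cap\K(L)=0$. Then $I=\K(L)$ and $A=I+Q$ give a split extension with quotient $Q$.

Let $w\in M_n(\tilde Q)$ be a non-unitary isometry. Its scalar part is unitary, so $q=1_n-ww^*$ is a nonzero projection in $M_n(Q)$. From $[q]+n[1]=n[1]$ we get $\cl{[q]}=0$ in $\Cusim(A)$. Let $e\in M_n(I)$ be the projection onto a line in the range of $q$. Then $0\leq\cl{[e]}\leq\cl{[q]}=0$ in $\Cusim(A)$.

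If $\cl{[e]}$ were zero in $\Cusim(I)$, then \eqref{defn} and $[e]\ll[e]$ would give $[e]+k[1]\leq k[1]$ in $\Cu(\tilde I)$ for some $k$. The projection $e\oplus1_k$ would then be infinite. This is impossible, because $\tilde I$ is an inductive limit of finite dimensional algebras.
\end{proof}

\begin{thebibliography}{BRTTW}

\bibitem[APT]{APT} R. Antoine, F. Perera, and H. Thiel, \emph{Tensor products and regularity properties of Cuntz semigroups}, Mem. Amer. Math. Soc. \textbf{251} (2018), no. 1199.

\bibitem[BRTTW]{BRTTW} B. Blackadar, L. Robert, A. P. Tikuisis, A. S. Toms, and W. Winter, \emph{An algebraic approach to the radius of comparison}, Trans. Amer. Math. Soc. \textbf{364} (2012), 3657--3674.

\bibitem[BC]{BC} N. P. Brown and A. Ciuperca, \emph{Isomorphism of Hilbert modules over stably finite C*-algebras}, J. Funct. Anal. \textbf{257} (2009), 332--339.

\bibitem[CEI]{CEI} K. T. Coward, G. A. Elliott, and C. Ivanescu, \emph{The Cuntz semigroup as an invariant for C*-algebras}, J. Reine Angew. Math. \textbf{623} (2008), 161--193.

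\bibitem[C]{C} J. Cuntz, \emph{A new look at KK-theory}, K-Theory \textbf{1} (1987), 31--51.

\bibitem[KR]{KR} E. Kirchberg and M. R{\o}rdam, \emph{Infinite non-simple C*-algebras: absorbing the Cuntz algebra $\mathcal O_\infty$}, Adv. Math. \textbf{167} (2002), 195--264.

\bibitem[R]{R} L. Robert, \emph{Classification of inductive limits of 1-dimensional NCCW complexes}, Adv. Math. \textbf{231} (2012), 2802--2836.

\bibitem[RS]{RS} L. Robert and L. Santiago, \emph{A revised augmented Cuntz semigroup}, Math. Scand. \textbf{127} (2021), 131--160; arXiv:1904.03690.

\bibitem[TV]{TV} H. Thiel and E. Vilalta, \emph{Covering dimension of Cuntz semigroups}, Adv. Math. \textbf{394} (2022), 108016; arXiv:2101.04522.

\end{thebibliography}

\end{document}
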